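\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{A Lifting Method for General Elliptic Homogenization Problems in Lipschitz Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Xu, Zhao and Zhou on the $L^2$ Dirichlet, Neumann and regularity problems in Lipschitz domains for periodic elliptic systems with lower order terms. If $u(x)$ solves such a system, self-adjoint or not, then $e^zu(x)$, $z\in\mathbb{C}$, solves a symmetric periodic system in two more variables with no lower order terms. The uniform estimates are then deduced from the known ones for homogeneous systems. The smallness assumption in the Dirichlet problem turns out to be unnecessary. We also show that the $H^{3/2}$ assertion in the original regularity theorem holds if the H\"older exponent of the coefficients exceeds $1/2$, and is false otherwise.

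\noindent\textbf{Key words:} Elliptic homogenization; lower order terms; Lipschitz domains.
\end{abstract}

\section{Introduction and main results}

Uniform regularity theory in periodic homogenization began with M.~Avellaneda and F.~Lin \cite{AL}. For symmetric systems without lower order terms, C.~Kenig and Z.~Shen \cite{KS} solved the $L^2$ boundary value problems in Lipschitz domains, with bounds independent of the period. Oscillating lower order terms were treated in smooth domains by Q.~Xu \cite{X1,X2}. In Lipschitz domains, Q.~Xu, P.~Zhao and S.~Zhou \cite{XZZ} rebuilt the method of layer potentials for the operators
\[
\cL_\e=-\dv\big[A(x/\e)\nabla+V(x/\e)\big]+B(x/\e)\nabla+c(x/\e)+\lambda I,\qquad \e>0 .
\]
Our purpose is to prove their three solvability theorems \cite[Theorems 1.5--1.7]{XZZ} in a few pages.

\subsection{Basic assumptions}

Let $d\ge2$ and $m\ge1$. The coefficients $A=(a_{ij}^{\alpha\beta})$, $V=(V_i^{\alpha\beta})$, $B=(B_i^{\alpha\beta})$ and $c=(c^{\alpha\beta})$ are real and measurable, and repeated indices are summed. We assume:
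\begin{itemize}
\item ellipticity and symmetry of the leading term,
\begin{equation}\label{a1}
\mu|\xi|^2\le a_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\le\mu^{-1}|\xi|^2\quad(\xi\in\R^{md}),\qquad a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha};
\end{equation}
\item periodicity,
\begin{equation}\label{a2}
A,\ V,\ B,\ c\ \text{ are $\mathbb{Z}^d$-periodic};
\end{equation}
\item boundedness and H\"older continuity, for some $\tau\in(0,1)$,
\begin{equation}\label{a3}
\|V\|_\infty,\ \|B\|_\infty,\ \|c\|_\infty,\ [A]_{C^{0,\tau}},\ [V]_{C^{0,\tau}},\ [B]_{C^{0,\tau}}\le\kappa;
\end{equation}
\item the lower bound
\begin{equation}\label{a4}
\lambda\ge\max\{\lambda_0,\mu\},\qquad \lambda_0=\frac{c(m,d)}{\mu}\big\{\|V\|_\infty^2+\|B\|_\infty^2+\|c\|_\infty\big\}.
\end{equation}
\end{itemize}
As in \cite{XZZ}, $c(m,d)$ is chosen to make $\cL_\e$ coercive; see \eqref{coer}. We use \eqref{a4} for nothing else.

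Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with diameter $R_0$ and outward unit normal $n$. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For a fixed large $N_0$, the nontangential maximal function is
\[
(v)^*(P)=\sup\{|v(x)|:x\in\Omega,\ |x-P|\le N_0\delta(x)\},\qquad P\in\partial\Omega .
\]
The abbreviation ``n.t.'' means convergence within these regions for a.e.\ $P$. The conormal derivative is $\partial u/\partial\nu_\e=n\cdot[A(x/\e)\nabla u+V(x/\e)u]$. Solutions are weak solutions in $H^1_{\rm loc}(\Omega;\R^m)$; by Schauder theory they belong to $C^1(\Omega)$.

\subsection{Main results}

In the following theorems we assume \eqref{a1}--\eqref{a4}. The constant $C$ depends only on $\mu,\kappa,\tau,\lambda,m,d$ and $\Omega$, and not on $\e>0$.

\begin{thm}[$L^2$ Dirichlet problems]\label{thmD}
For each $g\in L^2(\partial\Omega;\R^m)$ the problem
\[
(\mathbf{DH}_\e)\qquad \cL_\e u_\e=0\ \text{in }\Omega,\qquad u_\e=g\ \text{n.t.\ on }\partial\Omega,\qquad (u_\e)^*\in L^2(\partial\Omega)
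\]
has exactly one solution, and
\begin{equation}\label{estD}
\|(u_\e)^*\|_{L^2(\partial\Omega)}+\|u_\e\|_{H^{1/2}(\Omega)}+\Big(\int_\Omega|\nabla u_\e|^2\delta\,dx\Big)^{1/2}\le C\|g\|_{L^2(\partial\Omega)}.
\end{equation}
\end{thm}

\begin{thm}[$L^2$ Neumann problems]\label{thmN}
For each $f\in L^2(\partial\Omega;\R^m)$ the problem
\[
(\mathbf{NH}_\e)\qquad \cL_\e u_\e=0\ \text{in }\Omega,\qquad \frac{\partial u_\e}{\partial\nu_\e}=f\ \text{n.t.\ on }\partial\Omega,\qquad (\nabla u_\e)^*\in L^2(\partial\Omega)
\]
has exactly one solution, and
\begin{equation}\label{estN}
\|(\nabla u_\e)^*\|_{L^2(\partial\Omega)}+\|(u_\e)^*\|_{L^2(\partial\Omega)}\le C\|f\|_{L^2(\partial\Omega)}.
\end{equation}
\end{thm}

\begin{thm}[$L^2$ regularity problems]\label{thmR}
For each $g\in H^1(\partial\Omega;\R^m)$ the problem
\[
(\mathbf{RH}_\e)\qquad \cL_\e u_\e=0\ \text{in }\Omega,\qquad u_\e=g\ \text{n.t.\ on }\partial\Omega,\qquad (\nabla u_\e)^*\in L^2(\partial\Omega)
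\]
has exactly one solution, and
\begin{equation}\label{estR}
\|(\nabla u_\e)^*\|_{L^2(\partial\Omega)}+\|(u_\e)^*\|_{L^2(\partial\Omega)}\le C\|g\|_{H^1(\partial\Omega)}.
\end{equation}
If $\tau>1/2$, then $u_\e\in H^{3/2}(\Omega)$. If $\tau\le1/2$, there are coefficients and data for which $u_\e\notin H^{3/2}(\Omega)$.
\end{thm}

\begin{remark}
The statements in \cite{XZZ} assume $d\ge3$ and, for the Dirichlet problem, that $\|V-B\|_\infty$ is small. Neither is needed here. On the other hand, \cite[Theorem 1.7]{XZZ} asserts $u_\e\in H^{3/2}(\Omega)$ for every $\tau\in(0,1)$. That clause has to be corrected as above; the counterexample is in Section \ref{secH}.
\end{remark}

\subsection{Motivation and informal summary of results}

The theory of \cite{KS} does not apply to $\cL_\e$ as it stands. The term $\dv(V(x/\e)u)$ involves $\e^{-1}$ times the distribution $\dv V$, so it is not a small perturbation. Moreover, $\cL_\e$ is neither self-adjoint nor homogeneous under scaling. These obstacles are met in \cite{XZZ} by constructing and expanding the fundamental solution of $\cL_\e$, comparing it with others at each scale, proving new Rellich estimates and inverting the layer potentials. We replace that program by three steps.

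Step 1. Make the zero order coefficient constant, by moving its oscillating part into $V$ and $B$.

Step 2. Set $U(x,z)=e^zu(x)$. Since $\partial_zU=U$, the lower order terms become second order terms in $(x,z)$. Since $\partial_{\bar z}U=0$, their adjoints and a large multiple of $-\Delta_z$ may be added without changing the equation. The resulting system is symmetric and elliptic.

Step 3. Work in the product of $\Omega$ with a disc. On the new part of the boundary, the Neumann data and the $H^1$ Dirichlet data of $U$ are controlled by $\|u\|_{H^1(\Omega)}$, hence by the energy estimate. For $L^2$ Dirichlet data we need $\|u\|_{L^2(\Omega)}$ instead, and this is bounded by means of Hardy's inequality.

\begin{remark}
Besides textbook facts, we quote only results of \cite{KS} and \cite{KLS} on symmetric systems with no lower order terms. We do not reprove them. Both papers are already inputs to \cite{XZZ}, whose subject is the passage from those systems to $\cL_\e$. That passage is proved here in full, and nothing from \cite{X1,X2,XZZ} is used. In particular we do not need, and do not treat, the interior estimates and fundamental solutions in \cite[Theorems 1.1--1.4]{XZZ}. For recent work on scalar equations without lower order terms and with rough coefficients, see \cite{SZ}.
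\end{remark}

\begin{remark}
Adding a variable to absorb a spectral parameter is Agmon's device \cite{Ag}. Extra variables also serve, in the study of nodal sets, to put scalar equations with lower order terms into divergence form; see \cite{HL} and, for a recent use, \cite{LWY}. Step 1 is a standard device in homogenization \cite{BLP}. What appears to be new is the matrix \eqref{M}. It handles non-self-adjoint systems, requires no derivatives of the coefficients, and preserves both periodicity and the conormal derivative.
\end{remark}

\subsection{Outline of the paper}

Section 2 states the quoted results. Section 3 constructs the lifted system. Section 4 proves Theorems \ref{thmD}--\ref{thmR}.

\section{Preliminaries}

We write $u$ for $u_\e$. The symbols $\nabla$ and $\dv$ refer to the variable $x$, and a dot denotes the bilinear product, without complex conjugation. Periodic coefficients that act on functions of $x$ are evaluated at $x/\e$.

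\subsection{Weak solutions}

The form associated with $\cL_\e$ is
\[
\fa[u,\varphi]=\int_\Omega\big\{(A\nabla u+Vu)\cdot\nabla\varphi+(B\nabla u+cu+\lambda u)\cdot\varphi\big\}dx .
\]
By \eqref{a4} and Young's inequality,
\begin{equation}\label{coer}
\fa[u,u]\ge\frac{\mu}{2}\|u\|_{H^1(\Omega)}^2\qquad\text{for all }u\in H^1(\Omega;\R^m).
\end{equation}
We say that $u\in H^1(\Omega)$ is a solution with \emph{weak conormal derivative} $f$ if $\fa[u,\varphi]=\int_{\partial\Omega}f\cdot\varphi\,dS$ for all $\varphi\in C^1(\overline\Omega)$. By the Lax--Milgram theorem, there is a unique $H^1$ solution with a given weak conormal derivative $f\in L^2(\partial\Omega)$, and a unique one with a given trace $g\in H^1(\partial\Omega)$. They satisfy, respectively,
\begin{equation}\label{energy}
\|u\|_{H^1(\Omega)}\le C\|f\|_{L^2(\partial\Omega)},\qquad \|u\|_{H^1(\Omega)}\le C\|g\|_{H^1(\partial\Omega)} .
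\end{equation}

We use three standard facts about Lipschitz domains.
\begin{itemize}
\item[(F1)] Hardy's inequality $\|v/\delta\|_{L^2(\Omega)}\le C\|\nabla v\|_{L^2(\Omega)}$ holds for $v\in H_0^1(\Omega)$.
\item[(F2)] There are smooth domains $\Omega_j\Subset\Omega$ exhausting $\Omega$, with uniformly bounded Lipschitz characters, and homeomorphisms $\Lambda_j:\partial\Omega\to\partial\Omega_j$ such that $\Lambda_j(P)\to P$ nontangentially. Their Jacobians are uniformly bounded and tend to $1$ a.e., and the normals at $\Lambda_j(P)$ tend to $n(P)$ a.e. See \cite[Theorem 1.12]{Ve}.
\item[(F3)] If $u\in C^1(\Omega)$ and $(\nabla u)^*\in L^2(\partial\Omega)$, then $u\in H^1(\Omega)$, $(u)^*\in L^2(\partial\Omega)$, and $u$ converges n.t.\ to its trace. If also $\cL_\e u=0$ and $\partial u/\partial\nu_\e=f$ n.t., then $f$ is the weak conormal derivative of $u$. (Integrate by parts on $\Omega_j$ and use dominated convergence.)
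\end{itemize}

\subsection{Systems without lower order terms}

\begin{thm}[Kenig--Shen; Kenig--Lin--Shen]\label{thmKS}
Let $G\subset\R^N$, $N\ge3$, be a bounded Lipschitz domain with connected boundary, and let $\delta_G=\operatorname{dist}(\cdot,\partial G)$. Let $\mathbb{A}$ be real, $\mathbb{Z}^N$-periodic, H\"older continuous, and elliptic and symmetric in the sense of \eqref{a1}. Suppose that $\dv_X(\mathbb{A}(X/\e)\nabla_XU)=0$ in $G$.
\begin{itemize}
\item[\rm(D)] If $(U)^*\in L^2(\partial G)$ and $U=h$ n.t., then
\[
\|(U)^*\|_{L^2(\partial G)}+\|U\|_{H^{1/2}(G)}+\|\delta_G^{1/2}\nabla_XU\|_{L^2(G)}\le C\|h\|_{L^2(\partial G)} .
\]
\item[\rm(N)] If $U\in H^1(G)$ has weak conormal derivative $h\in L^2(\partial G)$, then $\|(\nabla_XU)^*\|_{L^2(\partial G)}\le C\|h\|_{L^2(\partial G)}$, and the conormal derivative converges n.t.\ to $h$.
\item[\rm(R)] If $U\in H^1(G)$ has trace $h\in H^1(\partial G)$, then $\|(\nabla_XU)^*\|_{L^2(\partial G)}\le C\|h\|_{H^1(\partial G)}$. Moreover, $\nabla_XU$ has n.t.\ limits, and $U$ is a single layer potential with density in $L^2(\partial G)$.
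\end{itemize}
The constant depends only on $N$, the size of the system, the ellipticity and H\"older constants of $\mathbb{A}$, and the Lipschitz character and diameter of $G$.
\end{thm}

This is \cite[Theorems 1.1--1.3]{KS}, together with \cite[Theorem 2.1]{KLS} for the last two terms in (D). The solutions constructed in \cite{KS} agree with the $H^1$ solutions by (F3) and uniqueness. By (F3) again, (D) applies to every $U$ covered by (R).

\section{Lifting to a symmetric system}

\subsection{The zero order term}

We may assume that $\e\le2R_0$. Indeed, let $Q\supset\Omega$ be a closed cube of side $R_0$ with edges parallel to the axes, and let $\pi:\R^d\to Q$ be the folding map given by repeated reflection in its faces. This map is $1$-Lipschitz, $2R_0\mathbb{Z}^d$-periodic, and the identity on $Q$. If $\e>2R_0$, replace each coefficient $F(y)$ by $F(\pi(2R_0y)/\e)$, and replace $\e$ by $2R_0$. This preserves \eqref{a1}--\eqref{a4} and does not change the operator in $\Omega$.

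Let $c_0$ be the mean of $c$, and put $b_i=\partial_i\Delta^{-1}(c-c_0)$ on the torus, so that $\partial_ib_i=c-c_0$. The Calder\'on--Zygmund estimate gives $\|b\|_{W^{1,p}}\le C_p\kappa$ for all $p<\infty$. Hence $\|b\|_{C^{0,\tau}}\le C\kappa$, and
\[
\widetilde V_i=V_i-\e b_i,\qquad \widetilde B_i=B_i-\e b_i,\qquad q=c_0+\lambda I
\]
are periodic and bounded in $C^{0,\tau}$, uniformly in $\e$. Let $u\in H^1(\Omega)$ and $\varphi\in C^1(\overline\Omega)$. The divergence theorem for the field $\e\, b_i(x/\e)u\cdot\varphi$ gives
\begin{equation}\label{tilde}
\int_\Omega\big\{(A\nabla u+\widetilde Vu)\cdot\nabla\varphi+(\widetilde B\nabla u+qu)\cdot\varphi\big\}dx
=\fa[u,\varphi]-\e\int_{\partial\Omega}n_ib_iu\cdot\varphi\,dS .
\end{equation}

\subsection{The cylinder}

Write $z=s+it$ and $X=(x,z)\in\R^{d+2}$, and set
\[
\bD=\{|z|<2R_0\},\qquad \cC=\Omega\times\bD,\qquad \Sigma_1=\partial\Omega\times\bD,\qquad \Sigma_2=\Omega\times\partial\bD .
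\]
The cylinder $\cC$ is a Lipschitz domain, with character controlled by that of $\Omega$. Indeed, near a point of $\partial\Omega\times\partial\bD$ it has the form $\{x_d>\psi_1(x')\}\cap\{t>\psi_2(s)\}$ in suitable coordinates, and both sets are Lipschitz epigraphs in the direction $e_d+e_t$. Its boundary is connected even if $\partial\Omega$ is not, since each $\{P\}\times\overline{\bD}$ meets the connected set $\overline\Omega\times\partial\bD$. Thus Theorem \ref{thmKS} applies in $\cC$. Note that
\begin{equation}\label{dist}
\delta_{\cC}(x,z)=\delta(x)\qquad\text{for }x\in\Omega,\ |z|<R_0 .
\end{equation}

Let $u\in C^1(\Omega)$ and $U=e^zu$, and use an aperture at least $N_0$ in $\cC$. By \eqref{dist}, for $|z|<R_0$ the map $x\mapsto(x,z)$ sends the approach region at $P$ into the approach region at $(P,z)$. Since $\nabla U=e^z\nabla u$ and $\partial_sU=e^zu$, integration over $|z|<R_0$ yields
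\begin{equation}\label{down}
\begin{aligned}
\|(u)^*\|_{L^2(\partial\Omega)}&\le C\|(U)^*\|_{L^2(\partial\cC)},\\
\|(u)^*\|_{L^2(\partial\Omega)}+\|(\nabla u)^*\|_{L^2(\partial\Omega)}&\le C\|(\nabla_XU)^*\|_{L^2(\partial\cC)} .
\end{aligned}
\end{equation}
In the same way, by Fubini's theorem, n.t.\ limits on $\Sigma_1$ give n.t.\ limits on $\partial\Omega$.

\subsection{The lifted system}

Let $\partial=\frac12(\partial_s-i\partial_t)$ and $\bar\partial=\frac12(\partial_s+i\partial_t)$. For a $\mathbb{C}^m$-valued function $U$ put $\cD U=(\nabla U,\partial U,\bar\partial U)$. Then
\[
|\cD U|^2=|\nabla U|^2+\tfrac12|\partial_sU|^2+\tfrac12|\partial_tU|^2 .
\]
Regard $A,\widetilde V,\widetilde B$ as matrices of sizes $md\times md$, $md\times m$ and $m\times md$, and define
\begin{equation}\label{M}
\mathbb{M}=\begin{pmatrix}A&\widetilde V&-\widetilde B^{T}\\ \widetilde V^{T}&\Lambda I&-q^{T}\\ -\widetilde B&-q&\Lambda I\end{pmatrix}.
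\end{equation}
This matrix is real and symmetric. Its off-diagonal blocks are uniformly bounded, so we can fix $\Lambda$, independently of $\e$, such that $\mathbb{M}\ge\frac\mu2I$. Identify $\mathbb{C}^m$ with $\R^{2m}$, and define the real coefficient tensor $\mathbb{A}$ by
\begin{equation}\label{A}
\mathbb{A}\nabla_XU\cdot\nabla_X\Phi=\operatorname{Re}\big(\mathbb{M}\,\cD U\cdot\overline{\cD\Phi}\big).
\end{equation}
Then $\mathbb{A}$ is symmetric, elliptic and $C^{0,\tau}$, with constants independent of $\e$. It is periodic in the first $d$ variables and independent of the last two. Therefore Theorem \ref{thmKS} holds for $\mathbb{L}_\e=-\dv_X(\mathbb{A}(X/\e)\nabla_X)$ in $\cC$, with a constant independent of $\e$.

\begin{lemma}[lifting lemma]\label{lift}
Let $u\in H^1(\Omega;\R^m)$ solve $\cL_\e u=0$, and let $U=e^zu$. Then $\mathbb{L}_\e U=0$ in $\cC$. If $u$ has weak conormal derivative $f\in L^2(\partial\Omega)$, then $U$ has a weak conormal derivative $h\in L^2(\partial\cC)$, and
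\begin{equation}\label{h}
h=e^z(f-\e n_ib_iu)\ \text{ on }\Sigma_1,\qquad |h|\le C(|\nabla u|+|u|)\ \text{ on }\Sigma_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cD U=e^z(\nabla u,u,0)$. Therefore
\begin{equation}\label{flux}
\mathbb{M}\,\cD U=e^z\big(A\nabla u+\widetilde Vu,\ F_1,\ -F_2\big),\qquad F_1=\widetilde V^T\nabla u+\Lambda u,\quad F_2=\widetilde B\nabla u+qu,
\end{equation}
where $F_1$ and $F_2$ do not depend on $z$. For $\Phi\in C^1(\overline{\cC};\mathbb{C}^m)$ we have $\overline{\cD\Phi}=(\nabla\bar\Phi,\bar\partial\bar\Phi,\partial\bar\Phi)$. With $\omega=z/|z|$, integration by parts in the disc gives
\[
\int_{\bD}e^z\bar\partial\bar\Phi=\frac12\int_{\partial\bD}\omega e^z\bar\Phi,\qquad
\int_{\bD}e^z\partial\bar\Phi=-\int_{\bD}e^z\bar\Phi+\frac12\int_{\partial\bD}\bar\omega e^z\bar\Phi .
\]
So $F_1$ contributes only a boundary term, while $F_2$ supplies the lower order terms in \eqref{tilde}. We obtain
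\[
\int_{\cC}\mathbb{M}\,\cD U\cdot\overline{\cD\Phi}
=\int_{\bD}e^z\,\fa[u,\bar\Phi(\cdot,z)]\,ds\,dt-\e\int_{\Sigma_1}e^zn_ib_iu\cdot\bar\Phi
+\frac12\int_{\Sigma_2}e^z(\omega F_1-\bar\omega F_2)\cdot\bar\Phi .
\]
The right side vanishes if $\Phi$ has compact support in $\cC$. If $u$ has weak conormal derivative $f$, its first term equals $\int_{\Sigma_1}e^zf\cdot\bar\Phi$. Taking real parts proves both assertions.
\end{proof}

\section{$L^2$ boundary value problems}

\subsection{Estimates for square functions}

\begin{lemma}\label{square}
Let $u\in H^1(\Omega)$ solve $\cL_\e u=0$ with trace $g\in H^1(\partial\Omega)$. Then
\begin{equation}\label{sq}
\|u\|_{H^{1/2}(\Omega)}+\|\delta^{1/2}\nabla u\|_{L^2(\Omega)}\le C\|g\|_{L^2(\partial\Omega)} .
\end{equation}
The constant depends on $\Omega$ only through its Lipschitz character and diameter.
\end{lemma}

\begin{proof}
Fix a real function $\phi\in C_0^\infty(\{|z|<R_0\})$ with $\int\phi^2=1$. Let $W$ solve
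\[
-\dv(A\nabla W)-\Delta_zW=0\ \text{ in }\cC,\qquad W-\phi(z)u(x)\in H_0^1(\cC).
\]
Its trace is $\phi g$ on $\Sigma_1$ and vanishes near $\overline{\Sigma_2}$. Thus it lies in $H^1(\partial\cC)$, and its $L^2$ norm is $\|g\|_{L^2(\partial\Omega)}$. Put $w(x)=\int_{\bD}W(x,z)\phi(z)\,ds\,dt$. This averaging is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. By Theorem \ref{thmKS} (R) and (D), applied to the coefficients $\operatorname{diag}(A,I)$, and by \eqref{dist},
\begin{equation}\label{w}
\|W\|_{L^2(\cC)}+\|w\|_{H^{1/2}(\Omega)}+\|\delta^{1/2}\nabla w\|_{L^2(\Omega)}\le C\|g\|_{L^2(\partial\Omega)} .
\end{equation}

The function $v=u-w$ belongs to $H_0^1(\Omega)$. Testing the equation for $W$ with $\phi(z)v(x)$ gives $\int_\Omega A\nabla w\cdot\nabla v=\int_{\cC}W\cdot v\,\Delta_z\phi$. Since $\fa[u,v]=0$, it follows from \eqref{coer}, \eqref{w} and (F1) that
\begin{align*}
\frac\mu2\|v\|_{H^1(\Omega)}^2\le-\fa[w,v]
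&\le C\|W\|_{L^2(\cC)}\|v\|_{H^1(\Omega)}+C\|\delta\nabla w\|_{L^2(\Omega)}\|v/\delta\|_{L^2(\Omega)}\\
&\le C\|g\|_{L^2(\partial\Omega)}\|v\|_{H^1(\Omega)} .
\end{align*}
Hence $\|v\|_{H^1(\Omega)}\le C\|g\|_{L^2(\partial\Omega)}$. Together with \eqref{w}, this proves \eqref{sq}.
\end{proof}

\subsection{Nontangential maximal function estimates}

\begin{lemma}\label{max}
Let $u\in H^1(\Omega)$ solve $\cL_\e u=0$ with trace $g\in H^1(\partial\Omega)$. Then \eqref{estD} and \eqref{estR} hold, and $u=g$ n.t.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}, $U=e^zu$ solves $\mathbb{L}_\e U=0$. Its trace $h$ equals $e^zg$ on $\Sigma_1$ and $e^zu$ on $\Sigma_2$. To see that $h\in H^1(\partial\cC)$, choose Lipschitz functions $u_k\to u$ in $H^1(\Omega)$ whose traces tend to $g$ in $H^1(\partial\Omega)$. Such functions exist because Lipschitz functions are dense in $H^1(\partial\Omega)$ and $C_0^\infty(\Omega)$ is dense in $H_0^1(\Omega)$. The functions $e^zu_k$ are Lipschitz on $\partial\cC$, and they converge to $h$ in $H^1$ on each of $\Sigma_1$ and $\Sigma_2$. So $h\in H^1(\partial\cC)$. By \eqref{energy} and \eqref{sq},
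\begin{align*}
\|h\|_{H^1(\partial\cC)}&\le C\big\{\|g\|_{H^1(\partial\Omega)}+\|u\|_{H^1(\Omega)}\big\}\le C\|g\|_{H^1(\partial\Omega)},\\
\|h\|_{L^2(\partial\cC)}&\le C\big\{\|g\|_{L^2(\partial\Omega)}+\|u\|_{L^2(\Omega)}\big\}\le C\|g\|_{L^2(\partial\Omega)} .
\end{align*}
The first line, Theorem \ref{thmKS} (R) and \eqref{down} give \eqref{estR}. The second line, Theorem \ref{thmKS} (D) and \eqref{down} give $\|(u)^*\|_{L^2(\partial\Omega)}\le C\|g\|_{L^2(\partial\Omega)}$. With \eqref{sq}, this is \eqref{estD}. The n.t.\ convergence follows from (F3).
\end{proof}

\subsection{Solvability of the Dirichlet, Neumann and regularity problems}

\begin{proof}[\textbf{Proof of Theorem \ref{thmD}}]
Choose $g_k\in H^1(\partial\Omega)$ with $g_k\to g$ in $L^2(\partial\Omega)$, and let $u_k$ be the $H^1$ solution with trace $g_k$. By Lemma \ref{max}, the sequence $u_k$ is Cauchy in each of the three norms on the left of \eqref{estD}. It therefore converges, locally uniformly and in $H^1_{\rm loc}$, to a solution $u$. This solution satisfies \eqref{estD}, and $\|(u-u_k)^*\|_{L^2(\partial\Omega)}\to0$. For a.e.\ $P$ and all $k$,
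\[
\limsup_{x\to P\ \text{n.t.}}|u(x)-g(P)|\le(u-u_k)^*(P)+|g_k(P)-g(P)| .
\]
The right side tends to $0$ in $L^2(\partial\Omega)$, so $u=g$ n.t.

For uniqueness, let $u$ solve $(\mathbf{DH}_\e)$ with $g=0$. Since $u\in C^1(\overline{\Omega_j})$, Lemma \ref{square} applies in the domains $\Omega_j$ of (F2). It gives $\|u\|_{L^2(\Omega_j)}\le C\|u\|_{L^2(\partial\Omega_j)}$, with $C$ independent of $j$. The right side tends to $0$ by dominated convergence, because $|u\circ\Lambda_j|\le(u)^*$. Thus $u=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmN}}]
Let $u$ be the $H^1$ solution with weak conormal derivative $f$, and let $U=e^zu$. By \eqref{h}, the trace theorem and \eqref{energy}, the weak conormal derivative $h$ of $U$ satisfies
\[
\|h\|_{L^2(\partial\cC)}\le C\big\{\|f\|_{L^2(\partial\Omega)}+\|u\|_{H^1(\Omega)}\big\}\le C\|f\|_{L^2(\partial\Omega)} .
\]
Theorem \ref{thmKS} (N) and \eqref{down} now give \eqref{estN}.

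On $\Sigma_1$ the normal is $(n,0)$. By \eqref{A} and \eqref{flux}, the conormal derivative of $U$ there is $e^zn\cdot(A\nabla u+\widetilde Vu)$, and by Theorem \ref{thmKS} (N) it converges n.t.\ to $e^z(f-\e n_ib_iu)$. Since $u$ converges n.t.\ to its trace and $V=\widetilde V+\e b$, we conclude that $\partial u/\partial\nu_\e=f$ n.t.

By (F3), every solution of $(\mathbf{NH}_\e)$ is an $H^1$ solution with weak conormal derivative $f$. Uniqueness follows from \eqref{coer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmR}}]
Existence and \eqref{estR} are contained in Lemma \ref{max}. By (F3), every solution of $(\mathbf{RH}_\e)$ is an $H^1$ solution with trace $g$, so uniqueness follows from \eqref{coer}. The two assertions about $H^{3/2}$ are proved next.
\end{proof}

\subsection{Membership in $H^{3/2}$}\label{secH}

Nothing above depends on this subsection. Here $\e$ is fixed, and constants may depend on it.

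\medskip\noindent\textbf{The case $\tau\le1/2$.}
Take $m=1$, $V=B=c=0$ and $A(y)=a(y_1)I$, where
\[
\frac1{a(r)}=3+\sum_{k\ge1}2^{-k/2}\cos(2^{k+1}\pi r).
\]
This Weierstrass function is positive and of class $C^{0,1/2}$, so \eqref{a1}--\eqref{a3} hold. It belongs to $H^{1/2}(J)$ for no interval $J$. Otherwise the same would be true of every tail of the series. A tail whose period is less than $|J|/2$ would then lie in $H^{1/2}(\R/\mathbb{Z})$, which is impossible because $\sum2^k(2^{-k/2})^2=\infty$.

Let $u(x_1)$ and $p(x_1)$ solve $u'=p/a(x_1/\e)$ and $p'=\lambda u$, with $p\ne0$ at some point of $\Omega$. Then $u\in C^1(\R^d)$ solves $(\mathbf{RH}_\e)$ with its own boundary values, and $p\in C^2$. If $u$ were in $H^{3/2}(\Omega)$, then $1/a(x_1/\e)=u'/p$ would be in $H^{1/2}$ on some interval, a contradiction.

\medskip\noindent\textbf{The case $\tau>1/2$.}
Let $u$ solve $(\mathbf{RH}_\e)$, and put $U=e^zu$ and $N=d+2$. By Theorem \ref{thmKS} (R),
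\[
U(X)=\int_{\partial\cC}\Gamma(X,Y)\psi(Y)\,dS(Y),\qquad\psi\in L^2(\partial\cC),
\]
where $\Gamma$ is the fundamental solution of $\mathbb{L}_\e$. Set $K=\nabla_X\Gamma+\nabla_Y\Gamma$ and $r=|X-Y|$. For $X,Y\in\overline{\cC}$, \cite[Section 2]{KS} gives
\begin{equation}\label{K}
|\Gamma|\le Cr^{2-N},\qquad|\nabla_Y\Gamma|\le Cr^{1-N},\qquad|K|\le Cr^{1-N+\tau}.
\end{equation}
The last bound is \cite[Lemma 2.2 and Remark 2.3]{KS}: both $\nabla_X\Gamma$ and $-\nabla_Y\Gamma$ are within $Cr^{1-N+\tau}$ of the gradient of the fundamental solution with coefficients frozen at $X$.

The interior Schauder estimate for the solutions $\Gamma(\cdot,Y)$ and $\nabla_Y\Gamma(\cdot,Y)$ shows that
\[
|K(X,Y)-K(X',Y)|\le C|X-X'|^\tau r^{1-N-\tau}\qquad\text{if }|X-X'|\le r/4 .
\]
Fix $\sigma$ with $\frac12<\sigma<\frac\tau2+\frac14$, and let $\beta=2\sigma-\tau\in(0,\frac12)$. For $|X-X'|\le r/4$, interpolate the last estimate with \eqref{K}. For $|X-X'|>r/4$, use \eqref{K} alone. In both cases,
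\[
|K(X,Y)-K(X',Y)|\le C|X-X'|^\sigma\big(|X-Y|^{1-N-\beta}+|X'-Y|^{1-N-\beta}\big).
\]
Define
\[
R(X)=\int_{\partial\cC}K(X,Y)\psi(Y)\,dS(Y),\qquad S(X)=\int_{\partial\cC}|X-Y|^{1-N-\beta}|\psi(Y)|\,dS(Y).
\]
For $X$ in the approach region at $P\in\partial\cC$ we have $\delta_{\cC}(X)+|P-Y|\le C|X-Y|$. Hence
\[
|R(X)|+\delta_{\cC}(X)^\beta S(X)\le C\,\mathrm{M}\psi(P),
\]
where $\mathrm{M}$ is the Hardy--Littlewood maximal operator on $\partial\cC$. It follows that $(R)^*\in L^2(\partial\cC)$, and that $R$ has n.t.\ limits by dominated convergence. Also $S\in L^2(\cC)$, since $2\beta<1$. As $|R(X)-R(X')|\le C|X-X'|^\sigma(S(X)+S(X'))$ and $\sigma>1/2$,
\[
\int_{\cC}\int_{\cC}\frac{|R(X)-R(X')|^2}{|X-X'|^{N+1}}\,dX\,dX'\le C\|S\|_{L^2(\cC)}^2<\infty .
\]
Thus $R\in H^{1/2}(\cC)$.

Finally, $R-\nabla_XU=\int_{\partial\cC}\nabla_Y\Gamma(\cdot,Y)\psi(Y)\,dS(Y)$ is annihilated by $\mathbb{L}_\e$. It has n.t.\ limits, and its nontangential maximal function is in $L^2(\partial\cC)$. By Theorem \ref{thmKS} (D) it lies in $H^{1/2}(\cC)$. So $e^z\nabla u\in H^{1/2}(\cC)$, and averaging in $z$ against $e^{-z}\phi^2$ gives $\nabla u\in H^{1/2}(\Omega)$. This completes the proof of Theorem \ref{thmR}. \qed

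\end{document}
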